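\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\a}{\mathbf{a}}
\newcommand{\db}{\mathbf{d}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\Vg}{\mathrm{vol}_g}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\KK}{\mathsf{K}}
\newcommand{\FF}{\mathsf{F}}
\newcommand{\GG}{\mathsf{G}}
\newcommand{\St}{\mathsf{S}}
\newcommand{\tj}{\tilde{\jmath}}
\newcommand{\Harm}{\mathrm{Harm}^1(M)}
\newcommand{\step}[2]{\par\smallskip\noindent\emph{Step #1 (#2).}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

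\begin{document}

\title[Global dynamics of vortices on surfaces]
{Global dynamics of Ginzburg-Landau vortices\\ for ill-prepared vector fields on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Ginzburg-Landau gradient flow for tangent vector fields on a closed oriented surface, with initial energy $O(|\log\eps|)$. Canevari \& Segatti derived the vortex motion law for well-prepared data with degrees $\pm1$, until the first collision. We obtain it without preparation, for all degrees and all times, provided the harmonic part of the initial current is bounded. This condition is void in genus zero. In positive genus it is necessary: when it fails, the vortices obey a transport law on a shorter time scale. For vortices of degree $\pm1$ in almost every initial position, the whole family of solutions has a unique limit motion for all times. An example on the round sphere shows that ``almost every'' cannot be replaced by ``every''.
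\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and Main Results}

Let $(M,g)$ be a closed, connected, oriented surface, with genus $\mathfrak g$, Gauss curvature $\kappa$ and Levi-Civita connection $D$. Unless $M$ is a torus, the Poincar\'e-Hopf Theorem forces a unit tangent field on $M$ to have defects. A standard model for these defects, or vortices, is the energy
\[
 F_\eps(u):=\int_M e_\eps(u)\,\Vg,\qquad
 e_\eps(u):=\frac12|Du|^2+\frac1{4\eps^2}\left(1-|u|^2\right)^2 .
\]
Write $i$ for the rotation by $\pi/2$ in $TM$, and $\mathbb P$ for the $L^2$-projection onto the space $\Harm$ of harmonic $1$-forms. The \emph{current}, the \emph{vorticity} and the \emph{flux} of $u$ are
\[
 j(u):=(Du,iu),\qquad \omega(u):=\d j(u)+\kappa\,\Vg,\qquad \xi(u):=\mathbb P j(u).
\]
Ignat \& Jerrard \cite{IJ} showed that vortices at $\a=(a_1,\dots,a_n)$ with degrees $\db=(d_1,\dots,d_n)$ interact through a renormalized energy $W(\a,\db,\xi)$. Here the flux $\xi$ ranges in an affine lattice $\LL(\a,\db)\subseteq\Harm$; see Section~\ref{sec:W}.

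We set $L:=|\log\eps|$ and consider the flow
\begin{equation}\label{GL}
 \frac1L\,\partial_tu_\eps=\Delta_gu_\eps+\frac1{\eps^2}\left(1-|u_\eps|^2\right)u_\eps,
 \qquad u_\eps(0)=u^0_\eps\in H^1_{\tan}(M),
\end{equation}
where $\Delta_g=-D^*D$. Call a configuration \emph{simple} if $|d_k|=1$ for all $k$. Canevari \& Segatti \cite[Theorem~1]{CS} treat data whose vorticity and flux converge to those of a simple configuration $(\a^0,\db,\xi^0)$, and which are \emph{well-prepared}:
\begin{equation}\label{wp}
 |u^0_\eps|\le1,\qquad F_\eps(u^0_\eps)\le\pi nL+W(\a^0,\db,\xi^0)+n\gamma+o(1),
\end{equation}
where $\gamma$ is the core energy. (The convergence of the initial flux is implicit in \cite{CS}.) They prove that $\pi\a'=-\nabla_\a W$ until the first collision. The results on the extrinsic flow in \cite{CS2}, and the motion law of Chen \& Sternberg \cite{ChS} for complex-valued maps in genus zero, have restrictions of the same kind.

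In the plane much more is known. After the works \cite{Lin,JS,SS2} on prepared data, Serfaty \cite{Se} continued the motion law through collisions in simply connected domains. Bethuel, Orlandi \& Smets \cite{BOS1,BOS2,BOS3,BOS4} obtained it in $\R^2$ for all times and all degrees, assuming only
\begin{equation}\label{H0}
 F_\eps(u^0_\eps)\le K_0L .
\end{equation}
Colinet \cite{Co} treats \eqref{H0} on closed manifolds of dimension at least three. We know of no such result on a closed surface. For the flat torus, Kowalczyk \& Lamy \cite{KL} expect the planar theory to carry over, and they leave open whether a simple initial vortex can split spontaneously.

The natural goal is a global and unique motion law under \eqref{H0} alone. The three theorems below show how much of this is true.

\begin{mainthm}\label{thA}
Assume \eqref{H0}, and assume that $\xi(u^0_\eps)$ is bounded, which is automatic if $\mathfrak g=0$. Then, along a subsequence,
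\begin{equation}\label{conv}
 \omega(u_\eps(t))\to\omega(t)\ \text{ in }W^{-1,p}(M)\text{ for }p\in(1,2),
 \qquad \xi(u_\eps(t))\to\xi(t),
\end{equation}
locally uniformly for $t\in[0,\infty)$, and the limits are continuous in $t$. There are times $0=\tau_0<\dots<\tau_N<\tau_{N+1}=\infty$, with $N\le K_0/\pi$, such that the following hold.
\begin{enumerate}
\item[(i)] On each interval $(\tau_r,\tau_{r+1})$ we have $\omega(t)=2\pi\sum_{k=1}^nd_k\delta_{a_k(t)}$, where $n\ge0$ and $d_k\in\Z\setminus\{0\}$ depend only on the interval. The points $a_k(t)$ are distinct and smooth in $t$, and
\begin{equation}\label{ODE}
 \pi d_k^2\,a_k'(t)=-\nabla_{a_k}W(\a(t),\db,\xi(t)),\qquad \xi(t)\in\LL(\a(t),\db).
\end{equation}
\item[(ii)] Locally uniformly in each interval, $F_\eps(u_\eps(t))=\pi L\sum_kd_k^2+O(1)$. The integer $\sum_kd_k^2$ decreases strictly from one interval to the next.
\item[(iii)] The curves $a_k$ have limits at the finite endpoints. Let $x\in M$, $0\le r\le N$ and $\omega(\tau_r)(\{x\})=2\pi d$. If two or more vortices tend to $x$ as $t\uparrow\tau_r$, their degrees satisfy $\sum d_k=d$ and $\sum d_k^2>d^2$. If two or more tend to $x$ as $t\downarrow\tau_r$, then $\sum d_k=d$ and $\sum d_k^2<d^2$.
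\end{enumerate}
\end{mainthm}

By (iii), no vortex is created and no simple vortex splits, not even at $t=0$.

For a simple configuration $(\a^0,\db,\xi^0)$ we define the \emph{flow with annihilation} as follows. We solve \eqref{ODE} until a collision, replace each colliding group by one vortex carrying its total degree, delete the vortices of degree zero, and restart. We stop at the first time $T^\sharp\in(0,\infty]$ at which a group has total degree outside $\{-1,0,1\}$.

\begin{mainthm}\label{thB}
Let $(\a^0,\db)$ be simple and let $\xi^0\in\LL(\a^0,\db)$. Assume \eqref{H0}, with any $K_0$. Assume also that $\omega(u^0_\eps)\to2\pi\sum_kd_k\delta_{a^0_k}$ in distributions and $\xi(u^0_\eps)\to\xi^0$.
\begin{enumerate}
\item[(i)] On $[0,T^\sharp)$ the convergence \eqref{conv} holds for the whole family, and the limit is the flow with annihilation.
\item[(ii)] For almost every $\a^0\in M^n$ and every $\xi^0\in\LL(\a^0,\db)$, each collision is the annihilation of a single pair. In particular $T^\sharp=\infty$.
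\item[(iii)] On the round sphere there is a simple configuration of six vortices for which two well-prepared sequences of data give different limits $\omega(1)$.
\end{enumerate}
\end{mainthm}

The bound \eqref{H0} allows a flux of size $\sqrt L$. The last theorem shows that the flux hypothesis of Theorem~\ref{thA} is necessary, and gives the law that replaces \eqref{ODE} when it fails. We write $\|\cdot\|$ for the norm of $L^2(M)$.

\begin{mainthm}\label{thC}
Assume \eqref{H0}.
\begin{enumerate}
\item[(i)] There is $C=C(M,K_0)$ such that, for small $\eps$ and all $t\ge0$,
\begin{equation}\label{fluxgrowth}
 C^{-1}e^{-Ct}\le\frac{1+\|\xi(u_\eps(t))\|}{1+\|\xi(u^0_\eps)\|}\le Ce^{Ct}.
\end{equation}
\item[(ii)] Suppose that $\lambda_\eps:=\|\xi(u^0_\eps)\|\to\infty$ and $\xi(u^0_\eps)/\lambda_\eps\to\hat\xi$. Along a subsequence, $\omega(u_\eps(s/\lambda_\eps))$ converges as in \eqref{conv} to a continuous limit $\omega(s)$. Outside a finite set of times $s$,
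\[
 \frac1L\Big(e_\eps(u_\eps(s/\lambda_\eps))-\frac12|\xi(u^0_\eps)|^2\Big)\Vg
 \rightharpoonup\mu(s)=\pi\sum_km_k(s)\,\delta_{a_k(s)}
\]
for some positive integers $m_k(s)$, and
\[
 |\omega|\le2\mu,\qquad \partial_s\mu=\dv\big(\omega\,i\hat\xi^\#\big).
\]
\item[(iii)] Let $\mathfrak g\ge1$, let $(\a^0,\db)$ be simple with $n\geq1$, and let $\beta_\eps\to\infty$. There are data with limit vorticity $2\pi\sum_kd_k\delta_{a^0_k}$ and $F_\eps(u^0_\eps)\le\pi nL+\beta_\eps$ for which $\lambda_\eps\to\infty$ and a vortex travels a fixed positive distance in a time $O(1/\lambda_\eps)$.
\end{enumerate}
\end{mainthm}

A bounded error in \eqref{wp} forces a bounded flux \cite[Corollary~4.5]{CS}, so (iii) is optimal. Two questions are not answered here: when a multiple vortex splits, and how the fast motion in (ii) averages over times of order one.

The proofs are organized around a stationary inequality, Proposition~\ref{prop:quant}, which controls the distance of the energy from its quantized levels by the dissipation. We use it like a \L ojasiewicz inequality, to bound the length of the trajectory in $L^2$. The product estimate of \cite{SS1,CS} then controls the vortices and the flux, even when an energy of order $L$ is lost in an instant.

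Several ideas are borrowed. Freezing time and bounding the dissipation from below through clusters with $\sum d_k^2\ne(\sum d_k)^2$ is the method of \cite{Se}. The local Pohozaev argument goes back to \cite{Str}. The weights $d_k^2$, and the exclusion of branching by the moments of a cluster, come from \cite{BOS2,BOS3}. Theorem~\ref{thB}(ii) adapts a classical argument for volume preserving flows \cite{Ai,DP}. For the planar system of ordinary differential equations, the absence of a natural unique continuation after certain collisions is announced in \cite[Section~1.3]{MT}.

\section{Preliminary Material}

\subsection{Coordinates and the Green function}
We omit $\Vg$ from integrals, identify $2$-forms with measures, and often drop the index $\eps$. For sequences, $r\ll r'$ means $r/r'\to0$.

An isothermal coordinate $z$, with $g=e^{2\varphi}|\d z|^2$, is \emph{centred at} $x$ if $z(x)=0$, $\varphi(0)=0$ and $\nabla\varphi(0)=0$. Such charts exist with size and bounds uniform in $x$. Let $G$ be the Green function of $-\Delta$ with zero mean. In isothermal charts $G+\frac1{2\pi}\log|z-z'|$ is smooth. Hence
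\begin{equation}\label{Green}
 |\nabla_xG|\le C\dist(x,y)^{-1},\qquad|\nabla_x\nabla_yG|\le C\dist(x,y)^{-2}.
\end{equation}
For a measure $\omega$ we put $G\omega:=\int G(\cdot,y)\,\d\omega(y)$. If $\omega(M)=2\pi\chi(M)$, then
\[
 \KK[\omega]:=-\star\d\,G(\omega-\kappa\Vg)
\]
is the coexact form whose differential is $\omega-\kappa\Vg$.

\subsection{Differential identities}
For a vector field $u$ we set
\[
 w:=1-|u|^2,\quad P:=\frac{w^2}{4\eps^2},\quad f:=\Delta_gu+\frac{w}{\eps^2}u,\quad
 \St:=e_\eps(u)\,g-(D_\cdot u,D_\cdot u).
\]
The curvature tensor is $R(X,Y)u=-\kappa\,\Vg(X,Y)\,iu$. Differentiating $j=j(u)$ in a positive orthonormal frame therefore gives
\begin{equation}\label{vort}
 \omega(u)=\big(2(iD_1u,D_2u)+\kappa w\big)\Vg,\qquad \dv j^\#=(f,iu).
\end{equation}
So the Hodge decomposition of the current is
\begin{equation}\label{Hodge}
 j=\KK[\omega(u)]+\xi(u)+\d\theta,\qquad\Delta\theta=(f,iu),\quad\int_M\theta=0 .
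\end{equation}
Similarly $(\dv\St)(X)=-(f,D_Xu)-\kappa\,j(iX)$. Thus, for every Lipschitz vector field $X$,
\begin{equation}\label{stress}
 \int_M(f,D_Xu)=\int_M\St:DX-\int_M\kappa\,j(iX).
\end{equation}
The trace of $\St$ is $2P$, so $\St:DX=P\dv X$ wherever $X$ is conformal. In particular, if $z$ also denotes the radial field of a centred chart and $\zeta$ is a function,
\begin{equation}\label{radial}
 \St:D(\zeta z)=(2+O(|z|))\,\zeta P+\St(z,\nabla\zeta).
\end{equation}
For a $1$-form $\eta$ we write $\St[\eta]:=\frac12|\eta|^2g-\eta\otimes\eta$. Finally, if $u$ depends on time,
\begin{equation}\label{dtj}
 \partial_tj=\d(\partial_tu,iu)+V(u),\qquad V(u):=2(i\partial_tu,Du).
\end{equation}

\subsection{Three known results}\label{ssec:known}

\emph{Compactness} (\cite{IJ}; see \cite[Proposition~4.1]{CS}). If $F_\eps(u_\eps)\le CL$, then $\omega(u_\eps)$ has a subsequence that converges in $W^{-1,p}(M)$ for every $p\in(1,2)$.

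\emph{Product estimate} (\cite{SS1}, \cite[Propositions~5.2 and~5.3]{CS}). Let $v_\eps$ be smooth on $Q=[0,T]\times M$, with $|v_\eps|\le C$, $\sup_tF_\eps(v_\eps(t))\le CL$ and $\|\partial_tv_\eps\|^2_{L^2(Q)}\le CL$. Along a subsequence, $V(v_\eps)$ converges in distributions to some $V$. For smooth $X$ with compact support in $(0,T)\times M$,
\begin{equation}\label{product}
 \Big|\int_QV(X)\Big|\le\liminf_{\eps\to0}\frac2L\,\|D_Xv_\eps\|_{L^2(Q)}\|\partial_tv_\eps\|_{L^2(Q)}.
\end{equation}

\emph{Entire solutions} (\cite{BMR}). Let $U\colon\R^2\to\mathbb C$ solve $-\Delta U=(1-|U|^2)U$, with $\int(1-|U|^2)^2<\infty$. Then $|U|\to1$ at infinity and
\begin{equation}\label{BMR}
 \frac14\int_{\R^2}(1-|U|^2)^2=\frac\pi2q^2,
\end{equation}
where $q$ is the degree of $U$ at infinity.

\section{The renormalized energy and its gradient}\label{sec:W}

A configuration consists of distinct points $a_k$ and integers $d_k$ with $\sum_kd_k=\chi(M)$. Let $\omega=2\pi\sum_kd_k\delta_{a_k}$. For any $\xi\in\Harm$ put $j_*:=\KK[\omega]+\xi$.

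The set $\LL(\a,\db)$ consists of those $\xi$ for which $j_*$ is the current of a unit field $u_*\in W^{1,1}$, called canonical harmonic. By \cite[Theorem~2.1]{IJ} and \cite[Lemma~3.3]{CS}, it is a translate of a fixed lattice, and locally the translation is a smooth function of $\a$. One defines
\[
 W(\a,\db,\xi):=\lim_{\rho\to0}\Big(\frac12\int_{M\setminus\bigcup_kB_\rho(a_k)}|j_*|^2-\pi|\log\rho|\sum_kd_k^2\Big),
\]
and $\nabla_\a W$ is computed along the smooth branches of $\LL$. By \cite[Lemma~3.11]{CS}, $\nabla_{a_k}W$ equals
\begin{equation}\label{force}
 \FF_k:=2\pi d_k\Big(\nabla\big[G(\omega-\kappa\Vg)+d_k\log\dist(\cdot,a_k)\big](a_k)+i\xi^\#(a_k)\Big),
\end{equation}
and the term containing $\xi$ is the gradient of $\frac12\|\xi\|^2$. Two branches differ by a constant $\eta$, and these constants span $\Harm$. Subtracting the formulas for two branches, we find $\nabla_{a_k}\int(\xi,\eta)=2\pi d_k\,i\eta^\#(a_k)$. Hence the branches have uniformly bounded derivatives.

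We use \eqref{force} to define $\FF_k=\FF_k(\a,\db,\xi)$ for \emph{every} $\xi\in\Harm$, and we allow $d_k=0$.

Let $U$ be an isothermal disc, and let $z_l$ be the coordinates of the vortices in $U$. We can write $j_*=-\star\d\big(h-\sum_ld_l\log|z-z_l|\big)$ in $U$, with $\Delta h=\kappa$. Moreover
\[
 \log\dist(z,z_k)=\log|z-z_k|+\tfrac12\big(\varphi(z)+\varphi(z_k)\big)+O(|z-z_k|^2).
\]
If $\nabla_0$ is the Euclidean gradient, the covector $\FF_k^\flat$ therefore has components
\begin{equation}\label{localforce}
\begin{gathered}
 \FF_k^\flat=-2\pi\Phi_k+2\pi d_k\nabla_0h(z_k)+\pi d_k^2\nabla_0\varphi(z_k),\\
 \Phi_k:=\sum_{l\ne k}d_kd_l\frac{z_k-z_l}{|z_k-z_l|^2}.
\end{gathered}
\end{equation}

Call a smooth field $X$ \emph{adapted} if, near each $a_k$, it is constant in a chart centred at $a_k$. Then $X$ is conformal near $a_k$ and $\dv X(a_k)=0$. Adapted fields are dense in the uniform norm. The next lemma is a variant of \cite[Proposition~3.4]{CS}.

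\begin{lemma}\label{lem:force}
If $X$ is adapted, then
\[
 \int_M\big(\St[j_*]:DX-\kappa\,j_*(iX)\big)=\sum_k(\FF_k,X(a_k)).
\]
\end{lemma}
\begin{proof}
Away from the vortices $\d j_*=-\kappa\Vg$ and $\d^*j_*=0$, so $(\dv\St[j_*])(X)=-\kappa j_*(iX)$. The left-hand side is thus the limit as $\rho\to0$ of $-\sum_k\int_{|z|=\rho}\St[j_*](X,\nu)$, where $z$ is centred at $a_k$ and $\nu$ is the outer normal of the disc. These integrals are conformally invariant. In Euclidean terms, $j_*=d_k\,i\nu/\rho-i\nabla_0h$ on the circle. The term of order $\rho^{-2}$ integrates to zero, and the term of order $\rho^{-1}$ gives $2\pi d_k\nabla_0h(0)\cdot X$ in the limit. This is $(\FF_k,X(a_k))$ by \eqref{localforce}.
\end{proof}

\begin{lemma}\label{lem:virial}
Let $U'\Subset U$ be a smaller disc. Suppose that the degrees are non-zero, that $U'$ contains a vortex and that $U\setminus U'$ contains none. Summing over the vortices in $U$, set
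\begin{gather*}
 d=\sum d_k,\qquad m=\sum d_k^2,\qquad c=\frac1m\sum d_k^2z_k,\qquad \Gamma=1+\sum|\FF_k|,\\
 I=\sum d_k^2|z_k-c|^2,\qquad\Pi=\sum d_k(z_k-c),\\
 \mathcal V=-\frac1\pi\sum\big(\FF_k,\nabla|z-c|^2(a_k)\big).
\end{gather*}
Then
\[
 \big|\mathcal V-2e^{-2\varphi(c)}(d^2-m)\big|\le C(|\Pi|+\Gamma I),\qquad|d|\,|\Pi|\le C\,\Gamma I .
\]
The constant depends only on $M$, $U$, $U'$ and a bound for $|\omega|(M)+\|\xi\|$.
\end{lemma}
\begin{proof}
Since $\Delta h=\kappa$ and $\nabla h$ is bounded in $L^1(U)$, the field $\nabla_0h$ is bounded in $C^1(U')$. Put $y_k=z_k-c$. In complex notation $\overline{\Phi_k}=\sum_{l\ne k}d_kd_l/(y_k-y_l)$. Symmetrizing in $k,l$ and using $\sum d_k^2y_k=0$, we get
\[
 \sum\overline{\Phi_k}\,y_k=\frac{d^2-m}2,\qquad
 \sum\overline{\Phi_k}\,y_k^2=\sum d_k(d-d_k)y_k=d\,\Pi .
\]
As $|\Phi_k|\le C\Gamma$ by \eqref{localforce}, the second estimate follows. Next,
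\[
 \mathcal V=-\frac2\pi\sum e^{-2\varphi(z_k)}\,\FF_k^\flat\cdot y_k
 =-\frac2\pi e^{-2\varphi(c)}\sum\FF_k^\flat\cdot y_k+O(\Gamma I).
\]
Insert \eqref{localforce}, and evaluate $\nabla_0h$ and $\nabla_0\varphi$ at $c$ instead of $z_k$, with an error $O(I)$. The term with $h$ is then $O(|\Pi|)$ and the term with $\varphi$ vanishes.
\end{proof}

\section{Vortices: the stationary case}

In this section $u=u_\eps$ is a sequence of smooth vector fields with
\begin{equation}\label{H}
 |u|\le2,\qquad F_\eps(u)\le K_0L,\qquad\|f\|\le L .
\end{equation}
We write $\xi=\xi(u)$ and
\[
 \Lambda:=2+\|\xi\|+L\|f\|^2 .
\]
Note that $\|\xi\|\le C\sqrt L$ and $\|\theta\|_{H^2}\le C\|f\|$. In Subsection~\ref{ssec:structure} we pass to subsequences freely, and constants may depend on the sequence.

\subsection{Structure of approximate solutions}\label{ssec:structure}
Given points $x_\eps$, we express $u$ in the frame $e^{-\varphi}\partial_1$ of a chart centred at $x_\eps$. The resulting complex function of $z/\eps$ is the \emph{blow-up} of $u$ at $x_\eps$.

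\begin{lemma}\label{lem:cores}
There are finitely many points $b_\alpha=b_\alpha^\eps$, at mutual distances $\gg\eps$, with the following properties. The blow-up at $b_\alpha$ converges in $W^{1,8}_{\rm loc}$ to an entire solution as in \eqref{BMR}, of degree $q_\alpha\ne0$. If $\varrho$ is the distance from $\{b_\alpha\}$ ($\varrho\equiv1$ if there are no points), then
\begin{equation}\label{unif}
 \sup_{\{\varrho\ge r\}}|w|\to0\qquad\text{whenever }r\gg\eps .
\end{equation}
\end{lemma}
\begin{proof}
Let $x\in M$ and $\beta\in\{1/4,1/10\}$. Let $\zeta$ equal $1$ on $B_{\eps^{2\beta}}(x)$, vanish outside $B_{\eps^\beta}(x)$, and be affine in $\log\dist(\cdot,x)$ in between. Then $|z||\nabla\zeta|\le C/L$. For $X=\zeta z$, the terms of \eqref{stress} containing $f$ and $\kappa$ are $O(\eps^\beta L^{3/2})$. By \eqref{radial}, uniformly in $x$,
\begin{equation}\label{Poh}
 \int_{B_{\eps^{2\beta}}(x)}P\le\frac CL\int_{B_{\eps^\beta}(x)}e_\eps(u)+o(1).
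\end{equation}

Every blow-up is bounded and solves an elliptic equation whose source term is $O(\eps L)$ in $L^2$. It is therefore bounded in $H^2_{\rm loc}$, and a subsequence converges in $W^{1,8}_{\rm loc}$ to an entire solution $U$. By \eqref{Poh}, the identity \eqref{BMR} applies to $U$. So either $|U|\equiv1$, or $q\neq0$ and the potential energy of $U$ is at least $\pi/2$.

Consider a family of points $b_\alpha$, at mutual distances $\gg\eps$, with limits of the second kind. By \eqref{Poh} with $\beta=1/4$, each ball $B_{\eps^{1/4}}(b_\alpha)$ carries energy at least $L/C$. By \eqref{Poh} with $\beta=1/10$, no point lies in more than $CK_0$ of these balls. The size of the family is thus bounded in terms of $M$ and $K_0$. If \eqref{unif} fails, we can enlarge the family along a subsequence. Starting from the empty family, this happens only finitely many times.
\end{proof}

By \eqref{unif}, there is a fixed $R$ such that $|u|\ge3/4$ outside the \emph{cores} $B_{R\eps}(b_\alpha)$. Define
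\begin{gather*}
 A:=\max\{|u|,3/4\}^2,\qquad\tj:=j(u/\sqrt A)=j/A,\\
 \tilde\omega:=\omega(u/\sqrt A),\qquad\omega_b:=2\pi\sum_\alpha q_\alpha\delta_{b_\alpha}.
\end{gather*}
By \eqref{vort} and Lemma~\ref{lem:cores}, $\tilde\omega$ is supported in the cores, has integral $2\pi q_\alpha$ over each, and satisfies $\|\tilde\omega\|_{L^4}\le C\eps^{-3/2}$. Then \eqref{Green} yields
\begin{equation}\label{Kbounds}
 |\KK[\tilde\omega]|\le\frac C{\eps+\varrho},\qquad
 |\KK[\tilde\omega]-\KK[\omega_b]|\le\frac{C\eps}{\varrho^2}\quad\text{on }\{\varrho\ge2R\eps\}.
\end{equation}
Let $\d\sigma$ be the exact part of $\tj-j=(1-A)\tj$, and let $\tilde\xi=\mathbb P\tj$. Since $|1-A|\le|w|$, we have
\begin{equation}\label{Hodge2}
 \tj=\KK[\tilde\omega]+\tilde\xi+\d\theta+\d\sigma,\qquad
 \|\tj-j\|_{L^1}+\|\tilde\xi-\xi\|\le C\eps L .
\end{equation}

\begin{lemma}\label{lem:structure}
We have
\begin{equation}\label{global}
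 \|\d\sigma\|+\big\|e_\eps(u)-\tfrac12|\tj|^2\big\|_{L^1}\le C .
\end{equation}
Moreover, whenever $r\gg\eps$,
\begin{equation}\label{neck}
 \int_{\{\varrho>r\}}\Big(P+\big|\St-\St[\tj]\big|+\big|\tj-\KK[\omega_b]-\xi-\d\theta\big|^2\Big)\to0 .
\end{equation}
\end{lemma}
\begin{proof}
We may assume $r\to0$. Write $\rho=|u|$ and $\eta=\tj-\d\sigma$. By \eqref{Kbounds} and $\|\tilde\xi+\d\theta\|_{L^4}\le CL$,
\begin{equation}\label{L4}
 \eps\|\eta\|_{L^4}^2\le C,\qquad\eps\|\eta\|^2_{L^4(\{\varrho>r\})}\to0\quad\text{if }r\gg\eps .
\end{equation}

\step{1}{Global bounds}
The definition of $\sigma$ gives $\int A|\d\sigma|^2=\int(1-A)(\eta,\d\sigma)$. Hence $\|\d\sigma\|^2\le C\int w^2|\eta|^2$, and by \eqref{L4}
\begin{equation}\label{sigma}
 \|\d\sigma\|^2+\int_M|w||\tj|^2\le C\int_M|w||\eta|^2\le C\,\frac{\|w\|}{\eps}.
\end{equation}
Outside the cores, $(D_\cdot u,D_\cdot u)=\d\rho\otimes\d\rho+\rho^2\,\tj\otimes\tj$ and
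\[
 -\tfrac12\Delta w+\eps^{-2}\rho^2w=|\nabla\rho|^2+\rho^2|\tj|^2+(f,u).
\]
For $r\ge R\eps$, test this equation with $\zeta^2w$, where $\zeta=\min\{1,(\varrho/r-1)^+\}$. We have $\|\nabla\zeta\|\le C$, and
\[
 \tfrac12|\nabla w|^2-w|\nabla\rho|^2=(3\rho^2-1)|\nabla\rho|^2\ge\tfrac12|\nabla\rho|^2 .
\]
After Young's inequality we obtain
\begin{equation}\label{modulus}
 \int_{\{\varrho>2r\}}\big(|\nabla\rho|^2+P\big)\le C\int_{\{\varrho>r\}}|w||\tj|^2+C\sup_{\{\varrho>r\}}w^2+C\eps L^{3/2}.
\end{equation}
The energy in $\{\varrho\le2R\eps\}$ is bounded. So \eqref{modulus} with $r=R\eps$ and \eqref{sigma} give
\[
 \|\nabla\rho\|^2+\|w\|^2/\eps^2\le C+C\|w\|/\eps .
\]
Therefore $\|\nabla\rho\|$ and $\|w\|/\eps$ are bounded, and \eqref{global} follows from \eqref{sigma}.

\step{2}{Smallness away from the cores}
Let $r\gg\eps$. By Step~1, \eqref{unif} and \eqref{L4},
\[
 \int_{\{\varrho>r\}}|w||\tj|^2\le2\|w\|\,\|\eta\|^2_{L^4(\{\varrho>r\})}+2\|\d\sigma\|^2\sup_{\{\varrho>r\}}|w|\to0 .
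\]
Together with \eqref{modulus}, this handles the first two terms of \eqref{neck}.

For the third, by \eqref{Kbounds} and \eqref{Hodge2}, it suffices to show that $\d\sigma\to0$ in $L^2(\{\varrho>r\})$. Split $(1-A)\tj$ into its restrictions to $\{\varrho>\sqrt{r\eps}\}$ and to the complement. The first piece tends to zero in $L^2$ by the last display, and so does its exact part. The second piece is bounded in $L^2$, so its $L^1$-norm is at most $C\sqrt{r\eps}$. By \eqref{Green}, its exact part is at most $C\sqrt{r\eps}\,\varrho^{-2}$ on $\{\varrho>r\}$. The $L^2$-norm of this function there is $O(\sqrt{\eps/r})$.
\end{proof}

By \eqref{neck} and \eqref{BMR}, for any $r\gg\eps$ the measure $P\,\Vg$ consists, up to $o(1)$, of masses $\frac\pi2q_\alpha^2$ lying within distance $r$ of the points $b_\alpha$.

Let $a_1,\dots,a_n$ be the distinct limits of the $b_\alpha$. Set
\[
 d_k:=\sum_{b_\alpha\to a_k}q_\alpha,\qquad m_k:=\sum_{b_\alpha\to a_k}q_\alpha^2,\qquad\psi_k:=G\tilde\omega_k,
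\]
where $\tilde\omega_k$ is the part of $\tilde\omega$ in the cores that tend to $a_k$.

\begin{lemma}\label{lem:balance}
\emph{(a)} Let $\eps\ll r\ll1/\Lambda$. Let $x=x_\eps$ and a set of indices $J$ satisfy $\dist(b_\alpha,x)\ll r$ for $\alpha\in J$, and $\dist(b_\alpha,x)\gg r$ for $\alpha\notin J$. Then
\[
 \Big(\sum_{\alpha\in J}q_\alpha\Big)^2=\sum_{\alpha\in J}q_\alpha^2 .
\]
\emph{(b)} For each $k$ we have $\frac12\|\d\psi_k\|^2=\pi m_kL+O(\log\Lambda)$.
\end{lemma}
\begin{proof}
(a) Take $X=\zeta(|z|/r)z$ in \eqref{stress}, with $z$ centred at $x$, $\zeta=1$ on $[0,1]$ and $\zeta=0$ on $[2,\infty)$. Since $\|f\|\|Du\|+\|j\|_{L^1}\le C\Lambda$, the terms containing $f$ and $\kappa$ are $O(r\Lambda)=o(1)$. The integral of the first term in \eqref{radial} tends to $\pi\sum_Jq_\alpha^2$.

Let $q=\sum_Jq_\alpha$. On the annulus $r\le|z|\le2r$ we have $\KK[\omega_b]=q\,\d\arg z+o(1/r)$. The $L^2$-norm of $\xi+\d\theta$ there is at most $Cr\|\xi\|+Cr^{1/2}\|\d\theta\|_{L^4}=o(1)$. By \eqref{neck}, the integral of the second term in \eqref{radial} tends to $\pi q^2\int_1^2\zeta'=-\pi q^2$.

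(b) We have $\|\d\psi_k\|^2=\iint G\,\tilde\omega_k\otimes\tilde\omega_k$. The bounds on $\tilde\omega$ give
\[
 \tfrac12\|\d\psi_k\|^2=\pi m_kL-\pi\sum_{\alpha\ne\beta}q_\alpha q_\beta\log\dist(b_\alpha,b_\beta)+O(1),
\]
where only the cores tending to $a_k$ appear. We may assume that all ratios among these distances and $1/\Lambda$ converge in $[0,\infty]$. The distances that are not $\ll1/\Lambda$ contribute $O(\log\Lambda)$.

Let $r_1\ll\dots\ll r_Y$ be the orders of magnitude of the other distances, and put $r_{Y+1}=1/\Lambda$. For $y\le Y$, the relation $\dist(b_\alpha,b_\beta)=O(r_y)$ is an equivalence. Part (a), with $r_y\ll r\ll r_{y+1}$, applies to each of its classes. So $\sum q_\alpha q_\beta=0$ over the pairs $\alpha\neq\beta$ at distance $O(r_y)$. Taking differences in $y$, the same holds over the pairs at distance of exact order $r_y$. These pairs therefore contribute $O(1)$.
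\end{proof}

Each $\d\psi_k$ is bounded in $L^1(M)$, and locally uniformly away from $a_k$. Hence
\begin{equation}\label{split}
 \Big\||\KK[\tilde\omega]|^2-\sum_k|\d\psi_k|^2\Big\|_{L^1}\le C .
\end{equation}

\subsection{Quantization of the energy and convergence of the forces}

\begin{prop}\label{prop:quant}
There are $C$ and $\eps_0>0$, depending only on $M$ and $K_0$, such that every $u$ satisfying \eqref{H} with $\eps<\eps_0$ obeys
\[
 \dist\Big(F_\eps(u)-\tfrac12\|\xi\|^2-\tfrac12\|\d\theta\|^2,\ \pi L\Z\Big)\le C\big(\|\d\theta\|+\log\Lambda\big).
\]
\end{prop}
\begin{proof}
Otherwise there is a sequence with $\eps\to0$ along which the left-hand side, divided by $\|\d\theta\|+\log\Lambda$, tends to infinity. Along a subsequence, \eqref{global} and the orthogonality of the Hodge decomposition \eqref{Hodge2} give
\[
 F_\eps(u)=\tfrac12\|\KK[\tilde\omega]\|^2+\tfrac12\|\xi\|^2+\tfrac12\|\d\theta\|^2+O(1+\|\d\theta\|).
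\]
Now \eqref{split} and Lemma~\ref{lem:balance}(b) give a contradiction.
\end{proof}

\begin{prop}\label{prop:static}
Assume \eqref{H}, $\|\d\theta\|\to0$, and $\|\xi\|+\sqrt L\|f\|\le C\lambda$ for some $\lambda=\lambda_\eps\in[1,C\sqrt L]$. Along a subsequence,
\[
 \omega(u)\to\omega=2\pi\sum_kd_k\delta_{a_k},\qquad
 \frac1L\Big(e_\eps(u)-\frac12|\xi|^2\Big)\Vg\rightharpoonup\pi\sum_km_k\delta_{a_k},
\]
with integers $m_k\ge\max\{1,|d_k|\}$. For every smooth $X$,
\begin{equation}\label{forceconv}
 \int_M(f,D_Xu)=\sum_k\big(\FF_k(\a,\db,\xi),X(a_k)\big)+o(\lambda).
\end{equation}
If $\lambda=1$, then $m_k=d_k^2$ and every limit of $\xi$ lies in $\LL(\a,\db)$.
\end{prop}
\begin{proof}
The vorticity converges because $\|\tj-j\|_{L^1}\to0$. By \eqref{Kbounds}--\eqref{global},
\[
 \big\|2e_\eps(u)-|\xi|^2-|\KK[\tilde\omega]|^2\big\|_{L^1}\le C\sqrt L .
\]
Since $\log\Lambda=o(L)$, the energy converges by \eqref{split} and Lemma~\ref{lem:balance}(b).

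The integral and the sum in \eqref{forceconv} are both $O(\lambda\|X\|_{L^\infty})$, so we may take $X$ adapted. Let $j_*=\KK[\omega]+\xi$. Near $a_k$ we have $\St:DX=P\dv X$. The integral of this function tends to zero, because $P$ concentrates at $a_k$ and $\dv X(a_k)=0$. On compact sets avoiding the $a_k$, \eqref{neck} gives $\tj-j_*\to0$ in $L^2$, hence $\St=\St[j_*]+o(\lambda)$ in $L^1$. As $\tj-j_*$ is bounded in $L^{3/2}(M)$, we also have $j-j_*\to0$ in $L^1(M)$. Now \eqref{forceconv} follows from \eqref{stress} and Lemma~\ref{lem:force}.

If $\lambda=1$, then $\Lambda$ is bounded. Lemma~\ref{lem:balance}(a), with $x=a_k$ and $r\to0$ slowly, gives $m_k=d_k^2$. By \eqref{global}, $u$ is bounded in $W^{1,3/2}$. Any weak limit is a unit field with current $\KK[\omega]+\lim\xi$.
\end{proof}

\section{Vortices: the dynamical case}

Let $u=u_\eps$ solve \eqref{GL}, with \eqref{H0}. It is smooth for $t>0$ and continuous in $H^1$ up to $t=0$. We have $\partial_tu=Lf$, and we put
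\[
 E(t):=F_\eps(u(t)),\qquad\DD(t):=L\|f(t)\|^2=-E'(t),\qquad\xi_\eps(t):=\xi(u(t)).
\]
If $\eta$ is a smooth coclosed $1$-form, \eqref{dtj} gives
\begin{equation}\label{coclosed}
 \int_M\big(j(u(t))-j(u(s)),\eta\big)=\int_s^t\!\!\int_M(V(u),\eta).
\end{equation}
The forms $\eta=\star\d\phi$ test the vorticity, and the harmonic forms test the flux.

For $t\le\eps^2$ the right-hand side of \eqref{coclosed} is $O(\eps L^{3/2})$, by the Cauchy-Schwarz inequality. Also, $y=|u|^2$ satisfies $L^{-1}\partial_ty-\Delta y\le2\eps^{-2}y(1-y)$. By comparison $y\le(1-e^{-2Lt/\eps^2})^{-1}$, so $|u|\le2$ for $t\ge\eps^2$. We may therefore start the flow at $t=\eps^2$, and assume from now on that $u$ is smooth and $|u|\le2$ for all $t\ge0$.

\subsection{Product Estimates and the length of the flow}
The \emph{length} of a path $v$ on $[s,t]$ is $\ell(v):=L^{-1/2}\int_s^t\|\partial_tv\|$. For the solution $u$ it equals $\ell(s,t):=\int_s^t\sqrt\DD$.

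\begin{lemma}\label{lem:product}
Given $K_1$ and a smooth $1$-form $\eta$, there are $C$ and numbers $\delta_\eps\to0$ such that
\[
 \Big|\int_s^t\!\!\int_M(V(v),\eta)\Big|\le C\ell(v)+\delta_\eps
\]
for small $\eps$ and every smooth path $v$ on $[s,t]$ with $|v|\le2$ and $F_\eps(v)\le K_1L$.
\end{lemma}
\begin{proof}
Take any sequence of such paths with $\ell(v_\eps)\le1$. Reparametrize them on $[0,3]$ so that they are constant outside $[1,2]$ and $\|\partial_tv_\eps\|\le2\sqrt L(\ell(v_\eps)+\eps)$. This does not change the integral. By \eqref{product}, along a subsequence its modulus is at most $C\ell(v_\eps)+o(1)$, with $C=C(K_1,\eta)$. Since the sequence is arbitrary, the lemma holds for $\ell(v)\le1$. A longer path can be cut into at most $2\ell(v)$ pieces of length at most $1$.
\end{proof}

By \eqref{coclosed}, uniformly in $s\le t$,
\begin{equation}\label{fluxlength}
 \|\xi_\eps(t)-\xi_\eps(s)\|\le C\ell(s,t)+o(1).
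\end{equation}
Let $\phi_l$ be an orthonormal basis of the functions with zero mean, with $-\Delta\phi_l=\nu_l\phi_l$ and $0<\nu_1\le\nu_2\le\cdots$. Put $c_l:=\int(j,\d\phi_l)$. By \eqref{Hodge},
\begin{equation}\label{Parseval}
 \|\d\theta\|^2=\sum_l\frac{c_l^2}{\nu_l},\qquad\sum_lc_l^2=\|\Delta\theta\|^2\le\frac{4\DD}L .
\end{equation}
Since $(\partial_tu,iu)=L\Delta\theta$, \eqref{dtj} gives $c_l'=-L\nu_lc_l+\int(V(u),\d\phi_l)$. Duhamel's formula, the second mean value theorem and Lemma~\ref{lem:product} yield
\begin{equation}\label{modes}
 \big|c_l(t)-e^{-L\nu_l(t-s)}c_l(s)\big|\le C_l\,\ell(s,t)+o(1).
\end{equation}

Proposition~\ref{prop:quant} implies that, at every time,
\begin{equation}\label{Loj}
 \dist\big(E-\tfrac12\|\xi_\eps\|^2,\pi L\Z\big)\le C\Big(\|\d\theta\|^2+\|\xi_\eps\|+\log(2+\DD)+\frac{\DD}{L^2}\Big).
\end{equation}
Indeed, if $\|f\|>L$ the last term makes the inequality trivial.

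We shall combine \eqref{Loj} with the following observation. Let $E_*$ be a constant and $h:=\dist(E-E_*,\pi L\Z)$. As $E$ is monotone with values in $[0,K_0L]$, we have $\int\Psi(h)\DD\,\d t\le C\int_0^{\pi L}\Psi$ for every Borel function $\Psi\ge0$. Suppose that, on $[s,t]$, the inequality $h\ge H$ implies $\DD^{-1/2}\le\Psi(h)$. Using the Cauchy-Schwarz inequality on $\{h<H\}$, we get
\begin{equation}\label{master}
 \ell(s,t)\le C\sqrt{H(t-s)}+C\int_{[H,\pi L]}\Psi .
\end{equation}

\begin{prop}\label{prop:length}
There are $c,C>0$, depending only on $M$ and $K_0$, such that
\[
 \ell\Big(s,\ s+\frac c{1+\|\xi_\eps(s)\|}\Big)\le C
\]
for small $\eps$ and all $s\ge0$. Moreover, \eqref{fluxgrowth} holds.
\end{prop}
\begin{proof}
Suppose that $\ell(s,t)=B$, with $B$ to be chosen. Put $\lambda_s=1+\|\xi_\eps(s)\|$ and $E_*=\frac12\|\xi_\eps(s)\|^2$. By \eqref{fluxlength}, \eqref{Parseval} and \eqref{Loj}, on $[s,t]$ we have
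\[
 h\le C_B\lambda_s+C\DD/L+C\log(2+\DD),
\]
where $C$ does not depend on $B$. After enlarging $C_B$, it follows that
\begin{equation}\label{Psi}
 h\ge2C_B\lambda_s\quad\Longrightarrow\quad\DD^{-1/2}\le C\big((Lh)^{-1/2}+e^{-h/C}\big).
\end{equation}
The integral of the right-hand side over $(0,\pi L)$ is bounded independently of $L$ and $B$. So \eqref{master} gives $B\le C_1+C\sqrt{C_B\lambda_s(t-s)}$. The choice $B=C_1+1$ yields $t-s\ge c/\lambda_s$, which is the first claim.

Now let $t_0=0$ and $t_{r+1}=t_r+c/\lambda_{t_r}$. On $[t_r,t_{r+1}]$ the flux changes by at most a constant $C_2$. Hence $\log(1+2C_2+\|\xi_\eps\|)$ changes by at most $C/\lambda_{t_r}\le C(t_{r+1}-t_r)$. Summing over $r$ proves \eqref{fluxgrowth}.
\end{proof}

\subsection{Space-Time Compactness}
We treat two cases together:
\begin{itemize}
\item[(I)] $\xi_\eps(0)$ is bounded, and $\lambda:=1$;
\item[(II)] $\lambda:=\|\xi(u^0_\eps)\|\to\infty$, and $\xi_\eps(0)/\lambda\to\hat\xi$.
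\end{itemize}
In both, $\lambda\le C\sqrt L$. By Proposition~\ref{prop:length} and \eqref{fluxlength}, for each $T>0$,
\begin{equation}\label{lengthT}
 \ell(0,T/\lambda)+\sup_{t\le T/\lambda}\|\xi_\eps(t)-\xi_\eps(0)\|\le C_T .
\end{equation}
A bounded length still allows jumps in the limit. The next two lemmas exclude them.

\begin{lemma}\label{lem:equi}
For all $T,\delta>0$ there are $S$ and $H$ such that, for small $\eps$,
\[
 \ell(s,t)\le C\sqrt\delta+C\sqrt{H\lambda(t-s)}\qquad\text{if }S/L\le s\le t\le T/\lambda .
\]
The constant $C$ does not depend on $\delta$.
\end{lemma}
\begin{proof}
By \eqref{modes} and \eqref{lengthT}, $|c_l|\le C_l\sqrt L\,e^{-\nu_1S}+C_{l,T}$ on $[S/L,T/\lambda]$. Choose $l_0$ with $4/\nu_{l_0}\le\delta$, and then take $S$ large. Splitting the first sum in \eqref{Parseval} at $l_0$, we get $\|\d\theta\|^2\le\delta(L+\DD/L)$ on this interval, for small $\eps$.

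Take $E_*=\frac12\|\xi_\eps(0)\|^2$. Since $\lambda\ll L$, \eqref{Loj} gives $h\le C_3\delta(L+\DD/L)$ for small $\eps$. Hence $\DD^{-1/2}\le C\sqrt\delta\,(Lh)^{-1/2}$ when $h\ge2C_3\delta L$. When $H\lambda\le h\le2C_3\delta L$ we use \eqref{Psi}, which applies for large $H$ by \eqref{lengthT}. The resulting function $\Psi$ has integral at most $C\sqrt\delta+Ce^{-H/C}$ over $[H\lambda,\pi L]$. We conclude by \eqref{master}, taking $H$ large.
\end{proof}

For times $O(1/L)$ the length need not be small, since the phase may carry an energy of order $L$. We deal with this by removing the phase.

\begin{lemma}\label{lem:layer}
Let $\eta$ be smooth and coclosed. Then
\[
 y_\eps(s):=\int_M\big(j(u(s/L))-j(u(0)),\eta\big)\to0
\]
locally uniformly for $s\ge0$.
\end{lemma}
\begin{proof}
Put $U(s)=u(s/L)$, so that $\partial_sU=f$. The length of $U$ on $[s_1,s_2]$ is at most $\sqrt{K_0(s_2-s_1)}$. By Lemma~\ref{lem:product} and Helly's theorem, any subsequence has a further subsequence along which:
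\begin{itemize}
\item $y_\eps$ converges locally uniformly to a continuous function $y$;
\item $L^{-1}\big(E(s/L)-\frac12\|\xi_\eps(0)\|^2\big)\to\mathcal E(s)$ for every $s$;
\item $\theta(0)/\sqrt L\rightharpoonup\vartheta_0$ in $H^1$.
\end{itemize}
Let $\vartheta(s)=e^{s\Delta}\vartheta_0$. By \eqref{modes}, $\theta(s/L)/\sqrt L\rightharpoonup\vartheta(s)$ in $H^1$ for every $s$. Define
\[
 \pi m(s):=\mathcal E(s)-\tfrac12\|\d\vartheta(s)\|^2 .
\]

We have $\int_0^\infty\|f\|^2\,\d s\le K_0L$. By Fatou's lemma, for almost every $s$ there is a subsequence along which $\|f(s/L)\|^2=O(L)$. Along it $\theta/\sqrt L$ is bounded in $H^2$, so it converges strongly in $H^1$. Proposition~\ref{prop:quant} and \eqref{lengthT} then show that $m(s)\in\Z$.

Let $0<s_1<s_2$ and $\hat U:=e^{-i\sqrt L\,\vartheta}U$. On $[s_1,s_2]$ this path is smooth and $F_\eps(\hat U)\le CL$. Since $(f,iU)=\Delta\theta$,
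\begin{align*}
 \frac1L\int_{s_1}^{s_2}\|\partial_s\hat U\|^2
 &=\int_{s_1}^{s_2}\!\!\int_M\Big(\frac{|f|^2}L-2\,\frac{\Delta\theta}{\sqrt L}\,\Delta\vartheta+|U|^2(\Delta\vartheta)^2\Big)\\
 &\to\mathcal E(s_1)-\mathcal E(s_2)-\int_{s_1}^{s_2}\|\Delta\vartheta\|^2=\pi\big(m(s_1)-m(s_2)\big).
\end{align*}
So $m$ is non-increasing, bounded and almost everywhere an integer. It is thus locally constant outside a finite set.

If $m(s_1)=m(s_2)$, then $\ell(\hat U)\to0$ on $[s_1,s_2]$. Also $j(\hat U)=j(U)-\sqrt L|U|^2\d\vartheta$. As $\eta$ is coclosed,
\[
 \int_M\big(j(\hat U)-j(U),\eta\big)=\sqrt L\int_Mw\,(\d\vartheta,\eta)=O(\eps L).
\]
Lemma~\ref{lem:product} and \eqref{coclosed}, applied to $\hat U$, give $y(s_1)=y(s_2)$. By continuity, $y\equiv y(0)=0$.
\end{proof}

We now work in the time variable $s=\lambda t$, and set
\[
 \mu_\eps(s):=\frac1L\Big(e_\eps(u(s/\lambda))-\frac12|\xi_\eps(0)|^2\Big)\Vg,\qquad
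 \gamma_\eps(s):=\frac{\sqrt{\DD(s/\lambda)}}\lambda .
\]

\begin{prop}\label{prop:limit}
Along a subsequence the following hold.
\begin{enumerate}
\item[(a)] $\omega(u(s/\lambda))$ converges in $W^{-1,p}$, locally uniformly on $[0,\infty)$, to a continuous limit $\omega(s)$. In case \emph{(I)}, $\xi_\eps$ converges likewise to a continuous $\xi$.
\item[(b)] There are times $0=\tau_0<\dots<\tau_{N+1}=\infty$, with $N\le K_0/\pi$, such that locally uniformly in each $(\tau_r,\tau_{r+1})$
\[
 \mu_\eps(s)\rightharpoonup\mu(s)=\pi\sum_km_k\delta_{a_k},\qquad
 E(s/\lambda)=\tfrac12\|\xi_\eps(0)\|^2+\pi mL+O(\lambda).
\]
Here $a_k$ and the integers $m_k\ge1$ depend on $s$, and $\omega(s)=2\pi\sum_kd_k\delta_{a_k}$ with $|d_k|\le m_k$. The sum $m=\sum_km_k$ is constant on each interval and drops at each of $\tau_1,\dots,\tau_N$. In case \emph{(I)}, for almost every $s$ we have $m_k=d_k^2$ and $\xi(s)\in\LL(\a,\db)$.
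\item[(c)] Let $\GG_k=\FF_k(\a,\db,\xi(s))$ in case \emph{(I)}, and $\GG_k=2\pi d_k\,i\hat\xi^\#(a_k)$ in case \emph{(II)}. Then $\int_0^T\sum_k|\GG_k|\,\d s\le C_T$. For smooth $\phi$, the function $\int\phi\,\d\mu(s)$ is locally absolutely continuous in each interval, and
\begin{equation}\label{weak}
 \frac{\d}{\d s}\int_M\phi\,\d\mu(s)=-\sum_k\big(\GG_k,\nabla\phi(a_k)\big).
\end{equation}
\end{enumerate}
\end{prop}
\begin{proof}
\step{1}{Compactness}
Let $\eta$ be coclosed. By Lemmas~\ref{lem:product}, \ref{lem:equi} and~\ref{lem:layer}, the functions $s\mapsto\int(j(u(s/\lambda))-j(u(0)),\eta)$ are asymptotically equicontinuous on $[0,T]$. The Arzel\`a-Ascoli argument and the compactness result of Subsection~\ref{ssec:known} prove (a).

The equation gives the local energy identity
\begin{equation}\label{local}
 \frac{\d}{\d s}\int_M\phi\,\d\mu_\eps=-\frac1\lambda\int_M\phi|f|^2-g_\eps,\qquad
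 g_\eps:=\frac1\lambda\int_M(f,D_{\nabla\phi}u).
\end{equation}
The first term has $L^1$-norm in time at most $K_0\|\phi\|_{L^\infty}$. Moreover $|g_\eps|\le C\gamma_\eps$, and $\int_0^T\gamma_\eps\le C_T$ by \eqref{lengthT}. By Helly's theorem we may assume that $\mu_\eps(s)\rightharpoonup\mu(s)$ for all $s$.

\step{2}{The limit at almost every time}
By Fatou's lemma, $\underline\gamma:=\liminf\gamma_\eps$ satisfies $\int_0^T\underline\gamma\le C_T$. Fix $s>0$, put $t=s/\lambda$, and consider any subsequence along which $\gamma_\eps(s)$ is bounded. Then $f(t)$ is bounded in $L^2$, so $\theta(t)$ is bounded in $H^2$.

Since $\lambda L^{-3/4}\to0$, Lemma~\ref{lem:equi} gives $\ell(t-L^{-3/4},t)\to0$. By \eqref{modes}, $c_l(t)\to0$ for each $l$. Thus $\|\d\theta(t)\|\to0$ and Proposition~\ref{prop:static} applies. It gives the asserted form of $\mu(s)$ and $\omega(s)$, and the last statement of (b). It also shows that $\sum_k|\GG_k|\le C\underline\gamma(s)$, and that along our subsequence
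\begin{equation}\label{gconv}
 g_\eps(s)\to g_*(s):=\sum_k\big(\GG_k,\nabla\phi(a_k)\big).
\end{equation}
The function $m(s)=\mu(s)(M)/\pi$ is non-increasing, and almost everywhere it is an integer in $[0,K_0/\pi]$. We let $\tau_1,\dots,\tau_N$ be its positive jump times.

\step{3}{Between the jumps}
Let $[s_1,s_2]\subset(\tau_r,\tau_{r+1})$. By \eqref{lengthT}, in a fixed compact part of this interval there are $s_1^\eps<s_1$ and $s_2^\eps>s_2$ at which $\gamma_\eps$ is bounded. At these two times, \eqref{Loj} shows that $E-\frac12\|\xi_\eps(0)\|^2$ is within $O(\lambda)$ of $\pi L\Z$. It is therefore within $O(\lambda)$ of $\pi mL$. By monotonicity the same holds in between, and
\[
 \int_{s_1}^{s_2}\gamma_\eps^2\,\d s=\frac{E(s_1/\lambda)-E(s_2/\lambda)}\lambda\le C .
\]
So the first term in \eqref{local} is $O(\lambda/L)$ in $L^1(s_1,s_2)$, and $g_\eps$, $g_*$ are bounded in $L^2(s_1,s_2)$.

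Fix $B>0$. By \eqref{gconv} and dominated convergence, the integral of $|g_\eps-g_*|$ over $\{\gamma_\eps\le B\}$ tends to zero. Over $\{\gamma_\eps>B\}$ it is at most $C/B$. Hence $g_\eps\to g_*$ in $L^1(s_1,s_2)$. This proves \eqref{weak} and the uniform convergence of $\mu_\eps$. The form of $\mu$ and $\omega$ extends to every $s$ in the interval by continuity.
\end{proof}

\subsection{Vortex dynamics: Proof of Theorems~\ref{thA} and~\ref{thC}}

\begin{proof}[Proof of Theorem~\ref{thA}]
We apply Proposition~\ref{prop:limit} in case (I), where $s=t$. It remains to study how the atoms of $\mu$ can meet.

\step{1}{A shrinking cluster}
Fix $t_0\ge0$, $x\in M$ and a small isothermal disc $U$ around $x$. Suppose that, on one side of $t_0$, the atoms of $\mu(t)$ in $U$ form a non-empty set that tends to $x$ as $t\to t_0$. We use the notation of Lemma~\ref{lem:virial}, which applies at almost every time.

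Near $t_0$ the integers $d$ and $m$ are constant. The function $I=\frac1\pi\int_U|z-c|^2\,\d\mu$ tends to zero as $t\to t_0$. Since $c$ is the barycentre, \eqref{weak} gives $I'=\mathcal V$. Moreover $\Gamma$ is integrable and $|\Pi|\le C\sqrt I$. Gronwall's lemma first gives $I=O(|t-t_0|)$. Inserting this in Lemma~\ref{lem:virial}, we find
\begin{equation}\label{I}
 I(t)=2e^{-2\varphi(x)}(d^2-m)(t-t_0)+o(|t-t_0|).
\end{equation}
If $d^2=m$, then $d\ne0$, and the two estimates of Lemma~\ref{lem:virial} give $|I'|\le C\Gamma I$. In that case $I\equiv0$ near $t_0$.

\step{2}{Conclusion}
Let $t_0\in(\tau_r,\tau_{r+1})$ and let $x$ be an atom of $\mu(t_0)$. By the continuity of $\mu$ and $\omega$, Step~1 applies on both sides of $t_0$ with the same $d$ and $m$. Since $I\ge0$, \eqref{I} forces $d^2=m$, and so $I\equiv0$.

The atoms thus move along disjoint continuous curves, with constant degrees and $m_k=d_k^2$. By continuity, $\xi(t)\in\LL(\a(t),\db)$ for every $t$ in the interval. Now \eqref{weak} is \eqref{ODE}, and the curves are smooth. This proves (i) and (ii).

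By Proposition~\ref{prop:limit}(c) the curves have finite length on bounded intervals, so they have limits at the endpoints. The rest of (iii) follows from the continuity of $\omega$ and from Step~1 with $t_0=\tau_r$.
\end{proof}

Let $(\a^0,\db,\xi^0)$ be simple, with canonical harmonic field $u_*$. The fields
\begin{equation}\label{data}
 v_\eps:=\min\big\{1,\ \eps^{-1}\dist(\cdot,\{a^0_1,\dots,a^0_n\})\big\}\,u_*
\end{equation}
satisfy $F_\eps(v_\eps)=\pi nL+O(1)$ and $j(v_\eps)\to j(u_*)$ in $L^1$. So they fulfil the hypotheses of Theorem~\ref{thB}.

\begin{proof}[Proof of Theorem~\ref{thC}]
Part (i) is in Proposition~\ref{prop:length}, and part (ii) is Proposition~\ref{prop:limit} in case (II).

For (iii), recall that the harmonic $1$-forms have no common zero when $\mathfrak g\ge1$. Choose one, $\eta$, with periods in $2\pi\Z$ and $\eta(a^0_1)\ne0$. Let $\Theta\colon M\to\mathbb S^1$ satisfy $\d\Theta=i\Theta\eta$. Take integers $N_\eps\to\infty$ with $N_\eps^2\ll\min\{\beta_\eps,L\}$, and put $u^0_\eps=\Theta^{N_\eps}v_\eps$. Then
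\[
 j(u^0_\eps)=j(v_\eps)+N_\eps|v_\eps|^2\eta,\qquad F_\eps(u^0_\eps)\le\pi nL+CN_\eps^2 .
\]
The limit vorticity is unchanged, $\lambda_\eps\to\infty$ and $\hat\xi=\eta/\|\eta\|$.

For small $s$, the measure $\omega(s)$ has an atom near each $a^0_k$, while $\mu(s)(M)\le\pi n$. So there are exactly $n$ atoms, each with $m_k=1$. Then \eqref{weak} reads $a_k'=-2d_k\,i\hat\xi^\#(a_k)$. In particular $a_1'(0)\ne0$.
\end{proof}

\subsection{Continuation after collisions: Proof of Theorem~\ref{thB}}

\begin{proof}[Proof of \emph{(i)}]
Consider any limit given by Theorem~\ref{thA}. By part (iii) of that theorem, exactly one vortex leaves each $a^0_k$, and none leaves any other point. The solution of \eqref{ODE} is unique \cite[Corollary~3.7]{CS}. The sum $\sum d_k^2$ cannot drop without a collision, so $\tau_1$ is the first collision time of this solution.

If $\tau_1<T^\sharp$, then $\omega(\tau_1)$ is again simple and we repeat the argument. Every limit is therefore the flow with annihilation on $[0,T^\sharp)$. Applied to the data \eqref{data}, this argument also shows that the flow with annihilation is well defined.
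\end{proof}

\begin{proof}[Proof of \emph{(ii)}]
We argue by induction on $n$, the case $n=0$ being trivial.

The pairs $(\a,\xi)$ with $\xi\in\LL(\a,\db)$ form a covering of the set of distinct $n$-tuples, with countably many sheets. We lift the volume of $M^n$ to it. Fix $B>0$. The region $\|\xi\|\le B$ has boundedly many points over each $\a$. In this region $Z:=-\frac1\pi\nabla_\a W$ satisfies
\[
 |Z|\le C\sum_{k\ne l}\dist(a_k,a_l)^{-1},\qquad|\dv Z|\le C .
\]
Indeed, by \eqref{force}, $\FF_k$ is the sum of $4\pi^2\sum_{l\ne k}d_kd_l\nabla_xG(a_k,a_l)$, of a smooth field evaluated at $a_k$, and of $2\pi d_k\,i\xi^\#(a_k)$. Here $\Delta_xG$ is constant off the diagonal, and the branches of $\LL$ have bounded derivatives.

Let $\mathcal B$ be the set of initial states for which the first collision occurs at a time $T^*\le B$, with $\|\xi\|\le B$ until then, and with $a_1(T^*)=a_2(T^*)$. By Liouville's formula, for every Borel function $\Psi\ge0$ on $M^n$,
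\[
 \int_{\mathcal B}\int_0^{T^*}\Psi(\a(t))\,\d t\le C\int_{M^n}\Psi .
\]
Let $\zeta\ge0$ be smooth on $M^{n-1}$, and put
\[
 \phi_r(\a)=\big(1-\dist(a_1,a_2)/r\big)^+\,\zeta(a_2,\dots,a_n).
\]
Integrating the derivative of $\phi_r$ along the trajectories, we get
\[
 \int_{\mathcal B}\zeta\big(a_2(T^*),\dots,a_n(T^*)\big)\le\int_{\mathcal B}\phi_r(\a^0)
 +C\sum_{k\ne l}\int_{M^n}\frac{|\nabla\phi_r|}{\dist(a_k,a_l)} .
\]
Let $r\to0$. The first term on the right tends to zero. If $\{k,l\}\ne\{1,2\}$, we integrate first in a variable of index at least $3$, and the term is $O(r)$. If $\{k,l\}=\{1,2\}$, we integrate first in $a_1$, and the term is at most $C\int\zeta+O(r)$, with $C$ independent of $\zeta$.

So the image of the volume of $\mathcal B$ under $(a_2,\dots,a_n)(T^*)$ is absolutely continuous. For almost every state in $\mathcal B$, the points $a_2(T^*),\dots,a_n(T^*)$ are therefore distinct. Then only $a_1$ and $a_2$ collide, and $d_1+d_2=0$ by Theorem~\ref{thA}(iii). For the same reason, $(a_3,\dots,a_n)(T^*)$ almost always avoids the exceptional null set for $n-2$ vortices. We conclude by taking the union over all pairs of indices and all integers $B$, and projecting to $M^n$.
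\end{proof}

\begin{proof}[Proof of \emph{(iii)}]
Let $M$ be the unit sphere and let $z$ be a stereographic coordinate. There is no flux. In terms of chordal distances, $W=-\pi\sum_{k\ne l}d_kd_l\log|a_k-a_l|$ up to a constant. We take $K_0=7\pi$. Every simple configuration admits well-prepared data, by the $\Gamma$-convergence theorem of \cite{IJ}.

\step{1}{Symmetric configurations}
Place vortices of degree $1$ at $\pm z_1$ and $\pm z_2$, and of degree $-1$ at $\pm z_3$, with $|z_k|<2\rho$. The flow preserves this symmetry. In Lemma~\ref{lem:virial} we have $c=\Pi=0$ and $d^2-m=-2$. So $I'\le-4e^{-2\varphi(0)}+C\Gamma I$ as long as $|z_k|<1$. The bound for $\int_0^1\Gamma$ in Proposition~\ref{prop:limit}(c) depends only on $M$ and $K_0$. By Gronwall's lemma, a collision occurs before time $C\rho^2$, and $|z_k|\le C\rho$ until then. We fix $\rho$ so that $C\rho^2$ and $C\rho$ are less than $1/2$.

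The reduced system for $(z_1,z_2,z_3)$ is a gradient flow. Up to a smooth function, its potential is a linear combination of the functions $\log|z_k|$ and $\log|z_k\pm z_l|$. Its divergence is thus bounded. We repeat the proof of (ii), replacing $\dist(a_1,a_2)$ by the modulus of one of these nine pairwise independent linear forms, and taking $\zeta$ on the kernel of that form. It shows that, for almost every $(z_1,z_2,z_3)$, exactly one of the forms vanishes at the first collision. By Theorem~\ref{thA}(iii), two pairs then annihilate, and two vortices of degree $1$ survive at points $\pm z$.

Two such vortices move along meridians. If $\alpha$ is their distance from the pole $z=0$, then $W=-2\pi\log\sin\alpha$ up to a constant, and $(\cos\alpha)'=-\cos\alpha$. So, for almost every symmetric configuration, $\omega(1)$ belongs to the compact set
\[
 \mathcal K:=\big\{2\pi(\delta_z+\delta_{-z})\colon0\le\cos\alpha(z)\le e^{-1/2}\big\}.
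\]
On $\mathcal K$ the function $z^2$ is well defined, continuous and non-zero.

\step{2}{A connectedness argument}
For $\sigma\in[0,1]$ let
\[
 \omega^\sigma:=2\pi\big(\delta_\rho+\delta_{-\rho}+\delta_{i\sigma\rho}+\delta_{-i\sigma\rho}-\delta_{\sigma\rho}-\delta_{-\sigma\rho}\big).
\]
Suppose that (iii) is false. Then, for $0<\sigma<1$, all well-prepared sequences for $\omega^\sigma$ have the same limit vorticity $\Omega^\sigma$ at $t=1$. The measures $\omega^0$ and $\omega^1$ consist of two simple vortices, at $\pm\rho$ and at $\pm i\rho$ respectively. For them, part (i) gives a unique limit $\Omega^\sigma$ without any preparation.

Consider configurations of six simple vortices whose vorticities converge to $\omega^\sigma$. For each of them take a well-prepared sequence with a limit at $t=1$. These limits converge to $\Omega^\sigma$. Indeed, a suitable diagonal sequence satisfies \eqref{H0} and has initial vorticity tending to $\omega^\sigma$. If $0<\sigma<1$ it is also well-prepared, by the continuity of $W$.

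It follows that $\sigma\mapsto\Omega^\sigma$ is continuous on $[0,1]$ and, by Step~1, takes values in $\mathcal K$. The reflection $z\mapsto\bar z$ preserves the equation, the degrees and $\omega^\sigma$. By uniqueness it preserves $\Omega^\sigma$, so $z^2$ is real on $\Omega^\sigma$. But $z^2$ is positive for $\sigma=0$, negative for $\sigma=1$, and never zero. This is a contradiction.
\end{proof}

\end{document}
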